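\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\nrd{\mathrm{det}'}
\newcommand{\tw}[1]{{}^\sigma\!#1}

\title[Automorphic forms of $GL_m/D$ in arbitrary weight]{On the arithmetic of automorphic forms of $GL_m$ over a division algebra in arbitrary weight}
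\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G'=GL_m/D$, where $D$ is a central division algebra over a number field. Grobner and Raghuram showed that $\Aut(\C)$ respects the decomposition of the cohomology of $G'$ along cuspidal supports if the coefficient system has regular highest weight. We prove this for all highest weights, and for all twists of the coefficient system by abstract characters of the reduced norm. From the twisted version we deduce that the decomposition along parabolic supports is $\Aut(\C)$-equivariant for every reductive group of inner type A. We also determine all fields of definition of a cohomological discrete series representation of $G'(\A)$. Finally, for representations which are cohomological for the derived group, we prove the conjecture of Clozel and Grobner--Raghuram that being algebraic is equivalent to being defined over a number field.
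\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of results}
Fix a number field $F$, a central division algebra $D$ of dimension $d^2$ over $F$, and an integer $m\geq 1$. We put $G'=GL_m/D$ and $n=dm$. A highest weight module $E_\mu$ gives a sheaf $\mathcal E_\mu$ on the adelic locally symmetric space $S_{G'}$. By Franke \cite{franke} and Franke--Schwermer \cite{schwfr}, its cohomology splits along parabolic and cuspidal supports,
$$H^q(S_{G'},\mathcal E_\mu)=\bigoplus_{\{P\}}H^q_{\{P\}}(G',E_\mu)=\bigoplus_{\{P\}}\bigoplus_{\varphi}H^q_{\{P\},\varphi}(G',E_\mu).$$
The summands are defined analytically, through Eisenstein series. On the other hand, each $\sigma\in\Aut(\C)$ induces a $\sigma$-linear isomorphism $\sigma^*:H^q(S_{G'},\mathcal E_\mu)\to H^q(S_{G'},\tw{\mathcal E_\mu})$ of topological origin. For $D=F$, the two structures are compatible by Clozel \cite[Thm.~3.13]{clozel}, Franke \cite[Thm.~20]{franke} and Franke--Schwermer \cite[Thm.~4.3]{schwfr}. For general $D$, Grobner--Raghuram \cite[Thm.~1.3]{GR} proved the compatibility for \emph{regular} $\mu$. Their argument describes each summand as a fully induced module and uses temperedness at infinity. Both properties can fail for other weights, for instance for constant coefficients.

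Our first aim is to remove the regularity hypothesis. We also allow the coefficient systems $E=E_\mu\otimes(\chi\circ\nrd)$, where $\nrd$ is the reduced norm and $\chi:F^*\to\C^*$ is any group homomorphism. Our main result is the following, cf.\ Thm.~\ref{thm:main}.

\begin{thm}\label{thm:A}
Let $\mu$ and $\chi$ be arbitrary and let $\sigma\in\Aut(\C)$. Let $\varphi$ be a cuspidal support for $E$, represented by a cuspidal representation $\pi$ of the Levi factor $L$ of $P$. Then $\pi\otimes\rho_P$ is cohomological, and the $\sigma$-twist of its finite part is the finite part of a cohomological cuspidal representation $\xi$ of $L(\A)$. If $\tw\varphi$ denotes the class of $\xi\otimes\rho_P^{-1}$, then
$$\sigma^*\big(H^q_{\{P\},\varphi}(G',E)\big)=H^q_{\{P\},\tw\varphi}(G',\tw E)\qquad\text{for all }q.$$
Each of these summands is a full generalized eigenspace of the unramified Hecke operators.
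\end{thm}

For $\chi\neq1$, automorphic forms are understood to have the multiplier $\chi$, see Sect.~\ref{sect:aut}. These twists give access to other groups. For example, a coefficient system of $SL_2/F$ of mixed parity, $F$ real quadratic, has no algebraic extension to $GL_2/F$ with non-zero cohomology, but it has a suitable twisted one. Call a connected reductive group \emph{of inner type A} if each isotropic almost simple factor of the simply connected cover of its derived group is a restriction of scalars of some $SL_r/B$, with $B$ a division algebra. The next theorem combines Thm.~\ref{thm:typeA} and Cor.~\ref{cor:classical}.

\begin{thm}\label{thm:B}
Let $G/F$ be a connected reductive group and $E_\mu$ a highest weight module. The equality $\sigma^*\big(H^q_{\{P\}}(G,E_\mu)\big)=H^q_{\{P\}}(G,\tw{E_\mu})$ holds for all $\sigma$, $q$ and $\{P\}$ in each of the following cases:
\begin{enumerate}
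\item[(i)] $G$ is of inner type A, and $\mu$ is arbitrary.
\item[(ii)] $G$ is a split symplectic, split odd special orthogonal or quasi-split unitary group, and $\mu$ is regular at one or more embeddings of $F$.
\end{enumerate}
\end{thm}

Part (ii) is the only statement in this paper which uses the endoscopic classification.

Next, we turn to the family $\mathscr D(G')$ of (essentially) discrete series automorphic representations of $G'(\A)$, and to the global Jacquet--Langlands transfer $JL$. By \cite[Thm.~1.5]{GR}, the finite part of a cohomological cuspidal $\Pi'$ is defined over a number field which contains the rationality field $\Q(\Pi'_f)$ and splits $D$. We find all fields of definition, with no cuspidality assumption on $\Pi'$ or $JL(\Pi')$, cf.\ Thm.~\ref{thm:regalg} and Thm.~\ref{thm:field}.

\begin{thm}\label{thm:C}
A representation $\Pi'\in\mathscr D(G')$ is regular algebraic if and only if it is cohomological with respect to some $E_\mu$. In this case $\Q(\Pi'_f)=\Q(JL(\Pi')_f)$ is a number field, and for a subfield $\F\subset\C$ the following are equivalent:
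\begin{enumerate}
\item[(i)] $\Pi'_f$ is defined over $\F$.
\item[(ii)] $\F\supseteq\Q(\Pi'_f)$, and the $G'(F)$-module $E_\mu$ is defined over $\F$.
\end{enumerate}
\end{thm}

So for constant coefficients $\Pi'_f$ is always defined over its rationality field. In general there need not be a smallest field of definition, see Ex.~\ref{ex:brauer}.

Extending conjectures of Clozel \cite[Conj.~3.7, 3.8]{clozel}, Grobner--Raghuram \cite[Conj.~1.6]{GR} predict that a cuspidal $\Pi'$ is algebraic exactly if $\Pi'_f$ is defined over a number field. We prove both directions in the following range, cf.\ Thm.~\ref{thm:conj}.

\begin{thm}\label{thm:D}
Let $\Pi'\in\mathscr D(G')$ and suppose that the restriction of $\Pi'_\infty$ to the derived group is cohomological. Then $\Pi'_f$ is defined over a number field if and only if $\Pi'$ is algebraic.
\end{thm}

For $n=1$ this is due to Weil and Waldschmidt \cite{waldschmidt}, and we use that case. The range contains representations with no algebraic twist, such as the Hilbert modular forms of mixed parity, cf.\ Patrikis \cite{patrikis}.

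Let us indicate what is taken from earlier work. Separating cuspidal supports by Hecke eigenvalues is the method of the split case. That it remains possible for $G'$ is a theorem of Badulescu \cite{ioan} and Badulescu--Renard \cite{ioanrenard}; see also Grbac--Grobner \cite{GG}. The closest result after \cite{GR} is due to Droschl \cite[Sect.~4]{droschl}. Working with a totally real $F$ and an algebra $D$ ramified at all infinite places, he showed that $\sigma$-twisting preserves cuspidality even if the transfer is residual, and he described the twists of residual representations. His paper already combines a theorem of Salamanca-Riba with the device of applying $\sigma$ and then $\sigma^{-1}$. We run such an argument on the full cohomology of the Levi subgroups of an arbitrary reductive group. It then requires no knowledge of the poles of Eisenstein series or of the structure of the summands.

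Two things are not achieved. For a general reductive group, we obtain equivariance only at those systems of Hecke eigenvalues which, along with their $\sigma$-twist, determine their parabolic support, cf.\ Thm.~\ref{thm:general} and Rem.~\ref{rem:cap}. Moreover, we prove nothing about the conjecture outside the range of Thm.~\ref{thm:D}, for instance for Maass forms.

\section{Generalities on automorphic cohomology}
\subsection{The groups}
In this and the next section, $G$ is any connected reductive group over $F$, equipped with an $F$-rational character $\delta:G\to GL_1$, possibly trivial. Levi subgroups carry the restriction of $\delta$. For $G=G'$ we always take $\delta=\nrd$.

Put $G_\infty=G(F\otimes_\Q\R)$. Let $A_G$ be the identity component of the group of real points of the maximal $\Q$-split central torus of $R_{F/\Q}G$. Let $K^\circ_\infty$ be the product of $A_G$ and a maximal compact subgroup of $G^\circ_\infty$, and put
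$$S_G=G(F)\backslash G(\A)/K^\circ_\infty.$$
The cohomology of $S_G$ means the direct limit of the cohomology of $S_G/K_f$ over the open compact subgroups $K_f\subset G(\A_f)$. A \emph{congruence subgroup} is a group $\Gamma=G(F)\cap G_\infty^\circ K_f$. The components of $S_G/K_f$ have the form $\Gamma\backslash G_\infty^\circ/K_\infty^\circ$, with $\Gamma$ a congruence subgroup.

For a parabolic $F$-subgroup $P=LN$ we write $\rho_P$ for the square root of its modulus character. Normalized and un-normalized induction are related by $\Ind_P^G[\pi]={}^a\!\Ind_P^G[\pi\otimes\rho_P]$.

\subsection{Coefficient systems}
For a complex representation $V$ of a group and $\sigma\in\Aut(\C)$, let $\tw V=V\otimes_{\C,\sigma}\C$. The rationality field $\Q(V)$ is the fixed field of $\{\sigma\mid\tw V\cong V\}$. We say that $V$ is \emph{defined over} a subfield $\F\subset\C$ if $V\cong V_0\otimes_\F\C$ for a representation $V_0$ over $\F$.

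\begin{defn}
A \emph{coefficient system} $E=(E_\mu,\chi)$ consists of an irreducible algebraic representation $E_\mu$ of $(R_{F/\Q}G)_\C$ and a homomorphism $\chi:F^*\to\C^*$, called the \emph{multiplier}. We regard $E$ as the $G(F)$-module $E_\mu\otimes(\chi\circ\delta)$, and write $\mathcal E$ for the associated sheaf on $S_G$.
\end{defn}

The twist $\tw E$ is the coefficient system $(\tw{E_\mu},\sigma\circ\chi)$. The $\sigma$-linear map $E\to\tw E$ induces a $\sigma$-linear, $G(\A_f)$-equivariant bijection
$$\sigma^*:H^q(S_G,\mathcal E)\longrightarrow H^q(S_G,\tw{\mathcal E}).$$

\begin{lem}\label{lem:eta}
Every multiplier $\chi$ is the restriction of a continuous character $\eta:\A^*\to\C^*$.
\end{lem}
\begin{proof}
As $F^*$ is discrete in $\A^*$, the unitary character $\chi/|\chi|$ extends by Pontryagin duality. By the $S$-unit theorem, $x\mapsto(\log|x|_v)_v$ induces an injection $F^*\otimes_\Z\R\to\bigoplus_v\R$. Hence $|\chi|$ is the restriction of $\prod_v|\cdot|_v^{t_v}$ for suitable $t_v\in\R$. This product is a continuous character of $\A^*$.
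\end{proof}

\subsection{Automorphic forms and cuspidal data}\label{sect:aut}
Multiplying all automorphic forms of $G$ by $\eta\circ\delta$, we get the space $\mathcal A_\chi(G)$ of automorphic forms \emph{with multiplier} $\chi$. It does not depend on $\eta$, since two choices differ by a Hecke character. Cuspidal representations and Eisenstein series with multiplier $\chi$ are defined by the same twist. Cuspidal representations are not assumed to be unitary.

\begin{defn}
A \emph{cuspidal datum for} $E=(E_\mu,\chi)$ is a pair $(P,\pi)$, where $P=LN$ is a parabolic $F$-subgroup and $\pi$ is a cuspidal representation of $L(\A)$ with multiplier $\chi$, such that $\Ind_P^G[\pi_\infty]$ has the infinitesimal character of the dual $E_\mu^{\sf v}$. Two data are \emph{associate} if their pairs $(L,\pi)$ are conjugate under $G(F)$. An associate class $\varphi$ is called a \emph{cuspidal support}.
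\end{defn}

Let $\mathcal A_{\{P\},\varphi}$ be the span of the values, residues and derivatives at $\pi$ of the Eisenstein series attached to $(P,\pi)\in\varphi$, as in \cite[1.3]{schwfr}. Put $H^q_{\{P\},\varphi}(G,E)=H^q(\g_\infty,K_\infty^\circ,\mathcal A_{\{P\},\varphi}\otimes E_\mu)$, and let $H^q_{\{P\}}(G,E)$ be the sum of these spaces for a fixed associate class $\{P\}$. If $P=G$, then $H^q_{\{G\},\varphi}(G,E)$ is a sum of copies of $H^q(\g_\infty,K^\circ_\infty,\pi_\infty\otimes E_\mu)\otimes\pi_f$, their number being the cuspidal multiplicity of $\pi$.

\begin{thm}[{\cite[Thm.~18]{franke}, \cite[Thm.~1.4]{schwfr}}]\label{thm:franke}
There is a decomposition of $G(\A_f)$-modules
$$H^q(S_G,\mathcal E)=H^q(\g_\infty,K_\infty^\circ,\mathcal A_\chi(G)\otimes E_\mu)=\bigoplus_{\{P\}}\bigoplus_\varphi H^q_{\{P\},\varphi}(G,E).$$
\end{thm}

The references treat $\chi=1$, so we explain the general case. The second equality follows by multiplying the decomposition of the space of automorphic forms by $\eta\circ\delta$. The first one says that automorphic differential forms compute the de Rham cohomology of each $\Gamma\backslash G_\infty^\circ/K_\infty^\circ$. This may be checked on a normal subgroup of finite index in $\Gamma$. Take one of the form $\Gamma_1\times U$, with $\Gamma_1$ a congruence subgroup of the derived group and $U$ central and torsion-free. The space then becomes the product of a locally symmetric space for $\Gamma_1$ and a compact torus. On the first factor the multiplier is trivial and Franke's theorem applies. On the torus, cohomology with coefficients in a character is computed by finite Fourier series. The K\"unneth formula gives the claim.

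\subsection{Hecke systems}
An integral model of $G$ provides hyperspecial subgroups $K_v$ for almost all $v$. Let $\mathcal H_v(G)$ be the spherical Hecke algebra of $\Q$-valued functions. A \emph{Hecke system} is a family $c=(c_v)$ of ring homomorphisms $\mathcal H_v(G)\to\C$, given for almost all $v$. Two families are identified if they agree almost everywhere. We put $\tw c=(\sigma\circ c_v)$. A datum $(P,\pi)\in\varphi$ defines a Hecke system $c(P,\pi)=c(\varphi)$, through the spherical vectors of the representations $\Ind_P^G[\pi_v]$.

For a smooth $G(\A_f)$-module $H$, let $H[c]$ consist of those $x\in H$ which, for almost all $v$, are $K_v$-fixed and are killed by a power of $T-c_v(T)$ for each $T\in\mathcal H_v(G)$. The sum of the subspaces $H[c]$ is direct.

\begin{lem}\label{lem:hecke}
We have
$$H^q(S_G,\mathcal E)[c]=\bigoplus_{c(\varphi)=c}H^q_{\{P\},\varphi}(G,E),$$
and $\sigma^*$ maps this space onto $H^q(S_G,\tw{\mathcal E})[\tw c]$.
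\end{lem}
\begin{proof}
An Eisenstein series formed with a $K_v$-fixed section is an eigenfunction of $\mathcal H_v(G)$, with eigenvalues holomorphic in the parameter. After clearing its poles by a polynomial, its Taylor coefficients at $\pi$ are therefore generalized eigenvectors for $c(\varphi)_v$. So $H^q_{\{P\},\varphi}(G,E)\subseteq H^q(S_G,\mathcal E)[c(\varphi)]$, and the equality follows from Thm.~\ref{thm:franke}. The last claim holds because $\sigma^*$ is $\sigma$-linear and commutes with $\mathcal H_v(G)$.
\end{proof}

\begin{rem}\label{rem:center}
In \cite{GR} the group $K^\circ_\infty$ is enlarged so as to contain the connected center of $G'_\infty$. Lem.~\ref{lem:hecke} holds for the resulting space with the same proof. As we use no other property of the cohomology of $G'$ to pass from cuspidal data to summands, Thm.~\ref{thm:main} below is valid for both conventions.
\end{rem}

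\section{The \texorpdfstring{$\sigma$}{sigma}-twist of a cuspidal datum}
\subsection{}
We need one fact about real groups.

\begin{thm}[{\cite[Thm.~1.8]{salam}, \cite[Thm.~5.5]{vozu}}]\label{thm:sal}
Let $X$ be an irreducible unitary representation of a connected semisimple Lie group with finite center, and let $V$ be an irreducible finite-dimensional representation. If $X$ and $V^{\sf v}$ have the same infinitesimal character, then $X\otimes V$ has non-zero relative Lie algebra cohomology. The first non-zero cohomology group is one-dimensional.
\end{thm}

Let $P=LN$ be a parabolic $F$-subgroup and let $\n$ be the Lie algebra of $R_{F/\Q}N$. By Kostant's theorem \cite[III.3.1]{bowa}, the $L$-module $H^*(\n,E_\mu)$ is the multiplicity-free sum of the irreducible modules $E_\lambda$, where $\lambda=w(\mu+\rho)-\rho$ and $w$ runs through the Kostant representatives of $W_L\backslash W$. We call them the \emph{Kostant constituents} of $E_\mu$. Since $\n$ is defined over $\Q$, the Kostant constituents of $\tw{E_\mu}$ are the modules $\tw{E_\lambda}$.

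\begin{lem}\label{lem:kostant}
Let $\pi$ be a cuspidal representation of $L(\A)$ with multiplier $\chi$, and put $\tau=\pi\otimes\rho_P$. Then $(P,\pi)$ is a datum for $E$ if and only if $\tau_\infty$ has the infinitesimal character of $E_\lambda^{\sf v}$ for a Kostant constituent $E_\lambda$. In this case $\tau_\infty$ is cohomological with respect to $E_\lambda$, and $\tau_f$ embeds into $H^*(S_L,\mathcal E_L)$, where $E_L=(E_\lambda,\chi)$.
\end{lem}
\begin{proof}
The infinitesimal character of $E_\lambda^{\sf v}\otimes\rho_P^{-1}$ is $-w(\mu+\rho)$. These elements represent the $W_L$-orbits in the $W$-orbit of $-(\mu+\rho)$, which proves the equivalence. If the condition holds, the center of the Lie algebra of $L_\infty$ acts trivially on $\tau_\infty\otimes E_\lambda$. Moreover, the restriction of $\tau_\infty$ to the derived group of $L^\circ_\infty$ is a finite sum of irreducible unitary representations. Thm.~\ref{thm:sal} and the K\"unneth formula show that $\tau_\infty$ is cohomological. The embedding comes from Thm.~\ref{thm:franke} for $L$.
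\end{proof}

\subsection{}
The following proposition is the key step. It holds whether or not the datum contributes to the cohomology of $G$.

\begin{prop}\label{prop:key}
Let $(P,\pi)$ be a datum for $E$, and let $\tau$ and $E_\lambda$ be as in Lem.~\ref{lem:kostant}.
\begin{enumerate}
\item For each $\sigma\in\Aut(\C)$ there is a datum $(Q,\pi_\sigma)$ for $\tw E$ with
$$Q\subseteq P\qquad\text{and}\qquad c(Q,\pi_\sigma)=\tw{c(P,\pi)},$$
and with the following property: if $Q=P$, then $\pi_\sigma\otimes\rho_P$ has finite part $\tw{\tau_f}$ and is cohomological with respect to $\tw{E_\lambda}$.
\item If $\chi$ takes values in a number field, then there is a number field which contains the values of $c(P,\pi)_v$ for almost all $v$.
\end{enumerate}
\end{prop}
\begin{proof}
Un-normalized induction from $P$ acts on Hecke systems by composition with the constant term maps $\mathcal S:\mathcal H_v(G)\to\mathcal H_v(L)$. These are defined over $\Q$. In particular, $c(P,\pi)=c(L,\tau)\circ\mathcal S$.

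(1): By Lem.~\ref{lem:kostant} and the map $\sigma^*$ for $L$, the irreducible module $\tw{\tau_f}$ embeds into $H^*(S_L,\tw{\mathcal E_L})$. So it has a non-zero projection to one of the summands in Thm.~\ref{thm:franke}. Let $(Q_1,\tau_1)$ be a datum of $L$ for $\tw{E_L}$ which represents this summand. By Lem.~\ref{lem:hecke}, $c(Q_1,\tau_1)=\tw{c(L,\tau)}$. Put
$$Q=Q_1N,\qquad\pi_\sigma=\tau_1\otimes\rho_P^{-1}.$$
Induction in stages gives $\Ind_Q^G[\pi_\sigma]={}^a\!\Ind_P^G[\Ind_{Q_1}^L[\tau_1]]$. As $\tw{E_\lambda}$ is a Kostant constituent of $\tw{E_\mu}$, the pair $(Q,\pi_\sigma)$ is a datum for $\tw E$. Its Hecke system is $\tw{c(L,\tau)}\circ\mathcal S=\tw{c(P,\pi)}$. If $Q=P$, the chosen summand is a non-zero sum of copies of $\tau_{1,f}$. Hence $\tau_{1,f}\cong\tw{\tau_f}$, and $\tau_1$ is cohomological with respect to $\tw{E_\lambda}$.

(2): The $L(F)$-module $E_L$ is defined over a number field. At a level at which $\tau_f$ has invariants, $H^*(S_L,\mathcal E_L)$ is finite-dimensional and has a Hecke-stable structure over that field. The spherical Hecke operators away from the level thus generate a finite-dimensional commutative $\Q$-algebra, and $c(L,\tau)$ factors through it.
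\end{proof}

\subsection{A criterion for arbitrary reductive groups}
Call a Hecke system $c$ \emph{unambiguous for} $E$ if the parabolic subgroups of any two data for $E$ with Hecke system $c$ are associate.

\begin{thm}\label{thm:general}
Suppose that $c$ is unambiguous for $E$ and that $\tw c$ is unambiguous for $\tw E$. Then $\sigma^*$ maps $H^q_{\{P\}}(G,E)[c]$ onto $H^q_{\{P\}}(G,\tw E)[\tw c]$, for all $q$ and $\{P\}$.
\end{thm}
\begin{proof}
By Lem.~\ref{lem:hecke} we may assume that $c$ belongs to a datum $(P,\pi)$. We then have to show that $\tw c$ belongs to a datum with the same $P$. Apply Prop.~\ref{prop:key} with $\sigma$, and then apply it to the result with $\sigma^{-1}$. This gives parabolic subgroups $R\subseteq Q\subseteq P$, such that $Q$ carries a datum for $\tw E$ with system $\tw c$, and $R$ carries a datum for $E$ with system $c$. So $R$ and $P$ are associate. They have the same dimension, whence $R=Q=P$.
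\end{proof}

We will verify the hypothesis by means of the theorem of Jacquet--Shalika \cite[II, Thm.~4.4]{JS}: a finite multiset of cuspidal representations of general linear groups is determined by the union of its Satake parameters at almost all places.

\begin{cor}\label{cor:classical}
Let $G$ be a split symplectic, split odd special orthogonal or quasi-split unitary group. If $\mu$ is regular at some embedding $\iota:F\hookrightarrow\C$, then $\sigma^*$ maps $H^q_{\{P\}}(G,E_\mu)$ onto $H^q_{\{P\}}(G,\tw{E_\mu})$, for all $\sigma$, $q$ and $\{P\}$.
\end{cor}
\begin{proof}
The hypothesis on $\mu$ is stable under $\sigma$, so it suffices to show that all Hecke systems are unambiguous for $E_\mu$. Let $\tilde F$ be the quadratic extension defining $G$ in the unitary case, and let $\tilde F=F$ otherwise. A star denotes the conjugate dual in the unitary case and the dual otherwise.

In a datum $(P,\pi)$ we have $L=\prod_iR_{\tilde F/F}GL_{a_i}\times G_0$ and $\pi=\bigotimes_i\pi_i\otimes\pi_0$. The multiset of the $a_i$ determines $\{P\}$. By \cite[Thm.~1.5.2]{arthur} and \cite[Thm.~2.5.2]{mok}, there are cuspidal representations $\Sigma_j\cong\Sigma_j^*$ of general linear groups over $\tilde F$, and integers $d_j\geq1$, with the following property. The multiset $\{\Sigma_j|\!\det\!|^{(d_j+1)/2-k}\mid 1\leq k\leq d_j\}_j$ matches $\pi_0$ under the standard transfer, both in its Satake parameters almost everywhere and in its infinitesimal character. (See also \cite{shin}. The results on which the classification was conditional are supplied by \cite{AGIKMS} and \cite{HD}.)

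Add all $\pi_i$ and $\pi_i^*$ to this multiset. By Jacquet--Shalika, the outcome is determined by $c(P,\pi)$. At an embedding above $\iota$, the union of its infinitesimal characters is the standard transfer of $-(\mu_\iota+\rho)$. By regularity, any two of its entries differ by at least $2$. Hence all $d_j$ equal $1$ and the multiset has no repetitions. So the $\pi_i$ and $\pi_i^*$ are exactly its members which are not fixed by the star, and $c(P,\pi)$ determines the $a_i$.
\end{proof}

\begin{rem}\label{rem:cap}
Ambiguous systems exist. A cuspidal Saito--Kurokawa lift \cite{PS} shares its Hecke system with a datum on a proper parabolic subgroup of $SO_5$. We claim nothing about such systems.
\end{rem}

\section{The group \texorpdfstring{$G'$}{G'} and other groups of inner type A}
\subsection{The global Jacquet--Langlands map}
Let $\nu=|\nrd|$. For a cuspidal representation $\Sigma$ of $GL_a(\A)$, let $MW(\Sigma,k)$ be the irreducible quotient of the representation induced from $\bigotimes_{j=1}^k\Sigma\nu^{(k+1)/2-j}$. By M\oe glin--Waldspurger \cite{moewal}, each member of $\mathscr D(GL_n)$ has this form for a unique pair $(\Sigma,k)$. In the next statement $D$ is fixed, $m$ varies and $\chi=1$.

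\begin{thm}[{\cite{ioan} and its appendix, \cite[Thm.~18.1, Prop.~18.2]{ioanrenard}; cf.\ \cite[Sect.~2]{GG}}]\label{thm:JL}\
\begin{enumerate}
\item The map $JL:\mathscr D(G')\to\mathscr D(GL_n)$ is injective and commutes with twists by powers of $\nu$. It preserves the local components at split places and the infinitesimal character. Multiplicity One and Strong Multiplicity One hold for $\mathscr D(G')$.
\item For each cuspidal $\Sigma$ there is an integer $s(\Sigma)\geq1$, such that $MW(\Sigma,k)$ is in the image of $JL$ if and only if $s(\Sigma)$ divides $k$. A discrete series representation $\Sigma'$ is cuspidal if and only if $JL(\Sigma')=MW(\Sigma,s(\Sigma))$ for some $\Sigma$. We then put $s(\Sigma')=s(\Sigma)$.
\item If $\Sigma'$ is cuspidal and $s=s(\Sigma')$, then the representation induced from $\bigotimes_{j=1}^k\Sigma'\nu^{s((k+1)/2-j)}$ has a unique irreducible quotient $MW'(\Sigma',k)$. The assignment $(\Sigma',k)\mapsto MW'(\Sigma',k)$ is a bijection onto the discrete series representations, and the cuspidal ones correspond to $k=1$.
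\end{enumerate}
\end{thm}

The following consequence is also due to Badulescu and Badulescu--Renard. We recall its short proof.

\begin{lem}\label{lem:rigid}
Two data of $G'$ for $E$ with the same Hecke system are associate.
\end{lem}
\begin{proof}
Twist both data by $\eta^{-1}\circ\nrd$, so that they are automorphic in the usual sense. Let $\bigotimes_i\pi_i$ be one of them and write $JL(\pi_i)=MW(\Sigma_i,s_i)$, with $s_i=s(\Sigma_i)$. By Jacquet--Shalika, the Hecke system determines the union, with multiplicities, of the segments $\{\Sigma_i\nu^{(s_i+1)/2-j}\mid1\leq j\leq s_i\}$.

Fix a cuspidal $\Sigma$, and encode multisets on the line $\{\Sigma\nu^j\mid j\in\Z\}$ as Laurent polynomials by $\Sigma\nu^j\mapsto X^j$. The integer $s(\Sigma)$ is invariant under twists by powers of $\nu$. Hence all our segments on this line have the same length $s=s(\Sigma)$. Their union is $f(X)(1+X+\dots+X^{s-1})$, where $f$ records their lower endpoints, and this product determines $f$. So the multiset of the $JL(\pi_i)$ is determined, and $JL$ is injective.
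\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $E$ be any coefficient system of $G'$ and let $\sigma\in\Aut(\C)$. For each datum $(P,\pi)$ for $E$, there is a unique datum $(P,\pi_\sigma)$ for $\tw E$ such that
$$(\pi_\sigma\otimes\rho_P)_f\cong\tw{\big((\pi\otimes\rho_P)_f\big)}.$$
Its class $\tw\varphi$ depends only on the class $\varphi$ of $(P,\pi)$. For all $q$ we have
$$H^q_{\{P\},\varphi}(G',E)=H^q(S_{G'},\mathcal E)[c(\varphi)],$$
and $\sigma^*$ maps this space onto $H^q_{\{P\},\tw\varphi}(G',\tw E)$.
\end{thm}
\begin{proof}
Let $(Q,\pi_\sigma)$ be given by Prop.~\ref{prop:key}. Applying that proposition to $(Q,\pi_\sigma)$ and $\sigma^{-1}$, we get a datum for $E$ with Hecke system $c(\varphi)$ on some $R\subseteq Q\subseteq P$. By Lem.~\ref{lem:rigid}, $R$ is associate to $P$, so $Q=P$. Hence $\pi_\sigma$ has the required finite part. It is unique by Strong Multiplicity One for the blocks of $L$. We have $c(\tw\varphi)=\tw{c(\varphi)}$, and by Lem.~\ref{lem:rigid} this equation determines $\tw\varphi$. The remaining assertions follow from Lem.~\ref{lem:hecke} and Lem.~\ref{lem:rigid}.
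\end{proof}

Together with Lem.~\ref{lem:kostant}, this proves Thm.~\ref{thm:A}.

\subsection{Groups of inner type A}
The Hecke operators of $SL_m/D$ see Satake parameters only up to scalars, so the proof of Lem.~\ref{lem:rigid} does not apply to this group. We use the freedom in the choice of $\chi$ instead.

\begin{thm}\label{thm:typeA}
Let $G$ be a connected reductive group of inner type A and let $E_\mu$ be any highest weight module. Then $\sigma^*$ maps $H^q_{\{P\}}(G,E_\mu)$ onto $H^q_{\{P\}}(G,\tw{E_\mu})$, for all $\sigma$, $q$ and $\{P\}$. In particular, it preserves cuspidal cohomology.
\end{thm}
\begin{proof}
We begin with some remarks valid for all groups and coefficient systems. An automorphic form has parabolic support $\{P\}$ if and only if it is negligible along every parabolic $F$-subgroup $Q\notin\{P\}$. This means that its constant term along $Q$ is orthogonal to the cusp forms of the Levi factor, see \cite[1.1]{schwfr} and \cite[Sect.~2]{BLS}. The condition can be tested on each component $\Gamma\backslash G_\infty^\circ$ separately. So the decomposition along parabolic supports is assembled from decompositions
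$$H^*(\Gamma,E)=\bigoplus_{\{P\}}H^*_{\{P\}}(\Gamma,E).$$
Call $(\Gamma,E)$ \emph{good} if $\sigma^*H^*_{\{P\}}(\Gamma,E)\subseteq H^*_{\{P\}}(\Gamma,\tw E)$ for all $\sigma$ and $\{P\}$. As $\sigma^*$ is bijective, these inclusions are then equalities. We have three rules.
\begin{enumerate}
\item[(a)] If the group has no proper parabolic $F$-subgroup, every pair is good.
\item[(b)] Suppose that a central isogeny, possibly the identity, maps a congruence subgroup $\Gamma_1$ into $\Gamma$. If $(\Gamma_1,E)$ is good, so is $(\Gamma,E)$. Indeed, the kernel is finite and the image has finite index. Hence pull-back is injective on cohomology. It commutes with $\sigma^*$ and preserves negligibility.
\item[(c)] For a product of two groups, the K\"unneth isomorphism identifies $H^*_{\{P_1\times P_2\}}$ with $H^*_{\{P_1\}}\otimes H^*_{\{P_2\}}$. Indeed, $f_1\otimes f_2$ is negligible along $Q_1\times Q_2$ as soon as one $f_i$ is negligible along $Q_i$. In particular, a product of good pairs is good.
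\end{enumerate}

Let first $G=SL_m/D$ and let $\Gamma_1$ be a congruence subgroup. Extend $E_\mu$ to an algebraic representation of $G'$, and let $\omega$ be its central character. By (b) we may shrink $\Gamma_1$ and assume that $\Gamma_1=\Gamma\cap SL_m(D)$ for a torsion-free congruence subgroup $\Gamma$ of $G'$. The group $U=\Gamma\cap F^*$ is torsion-free and of finite index in $\mathcal O_F^*$. By Chevalley's theorem \cite{chevalley}, every subgroup of finite index in $\mathcal O_F^*$ is defined by congruence conditions. This applies to the group $U^n$ of $n$-th powers. Therefore
$$\Gamma_1\times U=\{\gamma\in\Gamma\mid\nrd(\gamma)\in U^n\}$$
is a congruence subgroup of $G'$.

As $U$ is torsion-free, $\chi(u^n)=\omega(u)^{-1}$ defines a character of $U^n$. It extends to $F^*$, since $\C^*$ is divisible. Then $U$ acts trivially on $E=(E_\mu,\chi)$, and (c) gives
$$H^*_{\{P\}}(\Gamma_1\times U,E)=H^*_{\{P\}}(\Gamma_1,E_\mu)\otimes H^*(U,\C),$$
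and likewise for $\tw E$. By Thm.~\ref{thm:main} the pair $(\Gamma_1\times U,E)$ is good. Looking at $H^0(U,\C)$, we see that $(\Gamma_1,E_\mu)$ is good.

A general $G$ of inner type A is the image, under a central isogeny, of a product of a torus, of anisotropic groups, and of restrictions of scalars of groups $SL_r/B$. The pull-back of $E_\mu$ is an exterior tensor product. The case just treated and (a), (b), (c) show that all pairs $(\Gamma,E_\mu)$ are good.
\end{proof}

\section{Regular algebraic representations of \texorpdfstring{$G'(\A)$}{G'(A)}}
In this section $\chi=1$. Let $\Pi\in\mathscr D(GL_n)$. At an archimedean place $v$, its Langlands parameter restricts to $\C^*$ as a sum of characters $z^{p_{i,v}}\bar z^{q_{i,v}}$, $1\leq i\leq n$, with $p_{i,v}-q_{i,v}\in\Z$. These exponents form the infinitesimal character of $\Pi_v$. One calls $\Pi$ \emph{algebraic} if they all lie in $\frac{n-1}2+\Z$, and \emph{regular algebraic} if, in addition, the infinitesimal character is regular. As in \cite{GR}, these terms are applied to $\Pi'\in\mathscr D(G')$ through $JL(\Pi')$.

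If $JL(\Pi')$ is cuspidal, the next theorem is contained in \cite{GR}. See \cite[Sect.~4]{droschl} for the assertions on twists in the setting considered there.

\begin{thm}\label{thm:regalg}
A representation $\Pi'\in\mathscr D(G')$ is regular algebraic if and only if it is cohomological with respect to some $E_\mu$. If this is so, the following holds:
\begin{enumerate}
\item For each $\sigma$, there is a unique $\tw{\Pi'}\in\mathscr D(G')$ with finite part $\tw{\Pi'_f}$. It is cohomological with respect to $\tw{E_\mu}$, and it is cuspidal if and only if $\Pi'$ is.
\item $JL(\tw{\Pi'})=\tw{JL(\Pi')}$.
\item $\Q(\Pi'_f)=\Q(JL(\Pi')_f)$ is a number field, and $\tw{\Pi'}=\Pi'$ for all $\sigma\in\Aut(\C/\Q(\Pi'_f))$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $JL$ preserves infinitesimal characters, $\Pi'$ is regular algebraic exactly if $\Pi'_\infty$ has the infinitesimal character of some $E_\mu^{\sf v}$. By Wigner's lemma and Thm.~\ref{thm:sal}, this means that $\Pi'$ is cohomological.

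(1): Write $\Pi'=MW'(\Sigma',k)$ and $s=s(\Sigma')$. The inducing representation in Thm.~\ref{thm:JL}(3) is a datum $(P,\pi)$ for $E_\mu$, which we call the datum of $\Pi'$. Write $\tau=\pi\otimes\rho_P=\bigotimes_j\tau_j$ and $\pi_\sigma\otimes\rho_P=\bigotimes_j\xi_j$. Then $\tau_j=\tau_{j+1}\nu^{s+n/k}$. The exponent is an integer and $\nu$ takes rational values on the finite adeles. So Strong Multiplicity One gives $\xi_j=\xi_{j+1}\nu^{s+n/k}$.

Suppose that $s(\xi_1)=s$. Then $(P,\pi_\sigma)$ is the datum of a representation $\Xi'\in\mathscr D(G')$ with the same $k$, and with the infinitesimal character of $\tw{E_\mu^{\sf v}}$. Both $\Xi'_f$ and $\tw{\Pi'_f}$ are the unique irreducible quotient of ${}^a\!\Ind_P^{G'}[\tw{\tau_f}]$. Hence we may take $\tw{\Pi'}=\Xi'$, and uniqueness follows from Strong Multiplicity One.

If $D=F$, then $s=s(\xi_1)=1$. So (1) holds for general linear groups, and there twisting preserves $k$. For general $D$, apply this to $JL(\tau_1)$, which is regular algebraic by Lem.~\ref{lem:kostant} and has the form $MW(\Sigma_1,s)$. Its twist has the form $MW(\Sigma_2,s)$ and agrees with $JL(\xi_1)$ almost everywhere. Hence it equals $JL(\xi_1)$. As $\xi_1$ is cuspidal, we get $s(\xi_1)=s$.

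(2): Both sides lie in $\mathscr D(GL_n)$ and agree at almost all places.

(3): By (1) and Strong Multiplicity One, the stabilizers of $\Pi'_f$ and of $JL(\Pi')_f$ in $\Aut(\C)$ both equal the stabilizer of $c(P,\pi)$. By Prop.~\ref{prop:key}(2), this group contains $\Aut(\C/\F)$ for a finite Galois extension $\F/\Q$. By Galois theory it is $\Aut(\C/\F_0)$ for a subfield $\F_0\subseteq\F$.
\end{proof}

In particular, the implication (ii)$\Rightarrow$(i) of \cite[Thm.~1.1]{GR} holds without the cuspidality of $JL(\Pi')$, as was suspected there.

\section{Results on fields of definition}
\subsection{}
Let $\F$ be a subfield of $\C$. We will use freely that a complex subspace of $V_0\otimes_\F\C$ which is stable under $\Aut(\C/\F)$ comes from a subspace of $V_0$.

\begin{lem}\label{lem:descent}
Let $V$ be an irreducible complex representation of a group, with $\End(V)=\C$. Let $U$ be a representation over $\F$ with $U\otimes_\F\C\cong V^e$, $e\geq 1$. Suppose that a division algebra $\Delta$ of dimension $e^2$ over $\F$ acts on $U$, commuting with the group. Then $V$ is defined over $\F$ if and only if $e=1$.
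\end{lem}
\begin{proof}
If $e=1$, then $U$ is an $\F$-structure. Conversely, let $V=V_0\otimes_\F\C$. Then $V_0$ is irreducible, and $V^e$, viewed over $\F$, is a direct sum of copies of $V_0$. So is its submodule $U$, whence $U\cong V_0^e$. But $\End(U)\otimes_\F\C$ embeds into $M_e(\C)$, so $\End(U)=\Delta$. This is a division algebra, which forces $e=1$.
\end{proof}

\begin{thm}\label{thm:field}
Let $\Pi'\in\mathscr D(G')$ be cohomological with respect to $E_\mu$. Then $\Pi'_f$ is defined over $\F$ if and only if $\F\supseteq\Q(\Pi'_f)$ and the $G'(F)$-module $E_\mu$ is defined over $\F$.
\end{thm}
\begin{proof}
A field of definition contains the rationality field, so we assume $\F\supseteq\Q(\Pi'_f)$. Let $(P,\pi)$ be the datum of $\Pi'$, and let $\tau$ and $E_\lambda$ be as in Lem.~\ref{lem:kostant}. If $\sigma\in\Aut(\C/\F)$, then $\tw{\Pi'}=\Pi'$, and the proof of Thm.~\ref{thm:regalg} shows that $\pi_\sigma=\pi$. So $\sigma$ fixes $\tau_f$. Comparing infinitesimal characters, we see that it also fixes $E_\mu$ and $E_\lambda$.

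Let $Y$ be an irreducible algebraic representation of $(R_{F/\Q}G')_\F$ whose complexification contains $E_\mu$. The $E_\mu$-isotypic part descends to $\F$, so $Y\otimes_\F\C\cong E_\mu^e$ for some $e$. Hence $\Delta=\End(Y)$ is a division algebra of dimension $e^2$. By Zariski density, $E_\mu$ is irreducible under $G'(F)$. By Lem.~\ref{lem:descent}, it is defined over $\F$ if and only if $e=1$. By the same lemma, it remains to construct a representation $U$ of $G'(\A_f)$ over $\F$, with a commuting action of $\Delta$, such that $U\otimes_\F\C\cong(\Pi'_f)^e$.

First, let $b$ be the lowest degree in which $\tau_\infty\otimes E_\lambda$ has relative Lie algebra cohomology, and let $H^b$ be this cohomology group. The group $L_\infty$ is a product of groups with at most two components each. So the restriction of $\tau_\infty$ to $L_\infty^\circ$ is multiplicity-free, and the elementary abelian $2$-group $\pi_0(L_\infty)$ permutes its constituents transitively. By Thm.~\ref{thm:sal}, each constituent contributes a line to $H^b$. Therefore $H^b$ is induced from a character of a subgroup of $\pi_0(L_\infty)$, and some $\epsilon:\pi_0(L_\infty)\to\{\pm1\}$ occurs in it exactly once. Lem.~\ref{lem:hecke}, together with Lem.~\ref{lem:rigid} and Multiplicity One for each block of $L$, now gives
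\begin{equation}\label{eq:multone}
H^b(S_L,\mathcal E_\lambda)[c(L,\tau)][\epsilon]\cong\tau_f.
\end{equation}

Next, $E_\lambda$ occurs once in $H^*(\n,E_\mu)$. So the $E_\lambda$-isotypic part of $H^*(\n,Y)\otimes_\F\C$ descends to a $\Delta$-stable $L$-module $Y_L$ with $Y_L\otimes_\F\C\cong E_\lambda^e$. The $\F$-space $H^b(S_L,\mathcal Y_L)$ carries commuting actions of $\Delta$, $\pi_0(L_\infty)$ and $L(\A_f)$. The part of its complexification cut out by $c(L,\tau)$ and $\epsilon$ is stable under $\Delta$ and $\Aut(\C/\F)$. By \eqref{eq:multone}, it descends to a $\Delta$-stable submodule $U_L$ with $U_L\otimes_\F\C\cong\tau_f^e$.

Finally, let $I={}^a\!\Ind_P^{G'}[U_L]$, formed over $\F$. Then $I\otimes_\F\C\cong{}^a\!\Ind_P^{G'}[\tau_f]^e$. The common kernel of all homomorphisms $I\otimes_\F\C\to\Pi'_f$ is stable under $\Delta$ and $\Aut(\C/\F)$, so it comes from a $\Delta$-stable submodule $I_0\subset I$. Since $\Pi'_f$ is the unique irreducible quotient of ${}^a\!\Ind_P^{G'}[\tau_f]$, the module $U=I/I_0$ is as required.
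\end{proof}

\begin{rem}
The condition on $E_\mu$ is explicit by Tits \cite{tits}. Put $|\mu_\iota|=\sum_i\mu_{\iota,i}$ and $\F_\iota=\F\cdot\iota(F)$. For $\F\supseteq\Q(\Pi'_f)$, the module $E_\mu$ is defined over $\F$ if and only if
$$\sum_\iota|\mu_\iota|\;\mathrm{cor}_{\F_\iota/\F}\,[D\otimes_{F,\iota}\F_\iota]=0\quad\text{in }\mathrm{Br}(\F),$$
where $\iota$ runs through the embeddings of $F$ modulo $\Aut(\C/\F)$. For $F=\Q$ this says that $\F$ splits the class $|\mu|\cdot[D]$.
\end{rem}

\begin{ex}\label{ex:brauer}
Let $\psi$ be the Hecke character of $\Q(i)$ given by $\psi((\alpha))=\alpha^2\left(\frac3\alpha\right)_4$ for $\alpha\equiv1\bmod(1+i)^3$ prime to $3$. Since $\psi(\bar{\mathfrak a})=\overline{\psi(\mathfrak a)}$, its theta series is a cusp form of weight $3$ with rational coefficients. On the units at the inert prime $3$, the character $\psi$ has order $4$ and is inverted by conjugation. So the form is supercuspidal at $3$. It thus comes from a regular algebraic $\Pi'$ on $GL_1/D$, where $D/\Q$ is the quaternion algebra ramified at $3$ and $\infty$. Here $\Q(\Pi'_f)=\Q$ and $|\mu|$ is odd. The fields of definition of $\Pi'_f$ are therefore exactly the subfields of $\C$ which split $D$.
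\end{ex}

\subsection{A non-vanishing lemma}
For a prime $\p$ of $F$, let $T_\p$ be the Hecke operator of $GL_n$ given by $\mathrm{diag}(\varpi_\p,1,\dots,1)$. In the next proof, auxiliary characters remove the contribution of higher prime powers. Devices of this kind are used by Ramakrishnan \cite{ram} and Jiang \cite{jiang}.

\begin{lem}\label{lem:nonvan}
Let $\Pi\in\mathscr D(GL_n)$. The eigenvalue $t_\p$ of $T_\p$ on $\Pi$ is non-zero for infinitely many primes $\p$ of degree one over $\Q$.
\end{lem}
\begin{proof}
After a twist by a power of $\nu$, we have $\Pi=MW(\Sigma,k)$ with $\Sigma$ unitary cuspidal on $GL_a(\A)$. Then $t_\p$ is a positive multiple of $\tr A_\p$, where $A_\p$ is the Satake matrix of $\Sigma$. Suppose that this trace vanishes for almost all $\p$ of degree one.

Put $M=a^2+1$. For $2\leq j\leq M$, choose distinct primes $\ell_j\equiv1\bmod j$ at which $F$ and $\Sigma$ are unramified, and Dirichlet characters $\psi_j$ of conductor $\ell_j$ and order $j$. For $J\subseteq\{2,\dots,M\}$, let $\psi_J$ be the Hecke character $\p\mapsto\prod_{j\in J}\psi_j(N\p)$ of $F$. If $J\neq\emptyset$, it is ramified at a place where $\Sigma$ is not, so $\Sigma\otimes\psi_J\not\cong\Sigma$.

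Let $S$ be a finite set of places, containing the archimedean and the ramified ones, those above the $\ell_j$, and the primes of degree one with $\tr A_\p\neq0$. Put $L_J(s)=L^S(s,(\Sigma\otimes\psi_J)\times\Sigma^{\sf v})$. By \cite{JS} and \cite{shahidi}, these Euler products converge absolutely for $s>1$. As $s\to1^+$, the function $L_\emptyset(s)$ tends to infinity, while all other $L_J(s)$ have finite non-zero limits. Hence
$$\prod_JL_J(s)^{(-1)^{|J|}}=\exp\Bigg(\sum_{\p\notin S}\sum_{r\geq1}\frac{|\tr A_\p^r|^2}{r\,N\p^{rs}}\prod_{j=2}^M\big(1-\psi_j(N\p^r)\big)\Bigg)$$
is unbounded as $s\to1^+$.

Consider a term with $N\p^r=p^j$, $p$ a rational prime. If $j=1$, it vanishes by assumption. If $2\leq j\leq M$, it vanishes because $\psi_j(p^j)=1$. By Luo--Rudnick--Sarnak \cite{LRS}, the eigenvalues of $A_\p$ have absolute value at most $N\p^{1/2-1/M}$. So for $s\geq1$ the remaining terms contribute at most
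$$2^Ma^2[F:\Q]\sum_p\sum_{j>M}p^{-2j/M}<\infty.$$
This is a contradiction.
\end{proof}

\subsection{On the conjecture of Clozel and Grobner--Raghuram}

\begin{thm}\label{thm:conj}
Let $\Pi'\in\mathscr D(G')$ and suppose that the restriction of $\Pi'_\infty$ to the derived group is cohomological. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\Pi'$ is algebraic.
\item[(ii)] $\Pi'_f$ is defined over a number field.
\item[(iii)] Some number field contains the Hecke eigenvalues of $\Pi'_v$ for almost all $v$.
\end{enumerate}
\end{thm}
\begin{proof}
By Wigner's lemma, at each embedding of $F$ the entries of the infinitesimal character differ by non-zero integers. Under (i), $\Pi'$ is therefore regular algebraic, and (ii) follows from Thm.~\ref{thm:regalg} and Thm.~\ref{thm:field}. The implication (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i): We may replace $\Pi'$ by $\Pi=JL(\Pi')$. For each archimedean $v$ there is an $a_v\in\C$ such that all $p_{i,v}$ and $q_{i,v}$ lie in $\frac{n-1}2+a_v+\Z$. We must show that $a_v\in\Z$. Write $a_\iota=a_v$ if the embedding $\iota$ induces $v$.

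The central character of $\Pi$ takes algebraic values at almost all primes. By Waldschmidt \cite{waldschmidt}, such a Hecke character is of type (A), i.e., its archimedean exponents are rational. Hence $\sum_ip_{i,v}\in\Q$, and so $a_v\in\Q$. Choose $N\geq1$ with $Na_v\in2\Z$ for all $v$, and put $\eta_\infty=\prod_{v|\infty}|\cdot|_v^{-a_v}$. Then
\begin{equation}\label{eq:power}
\eta_\infty(x)^{-N}=\prod_\iota\iota(x)^{Na_\iota}\qquad(x\in F^*).
\end{equation}

The group of principal fractional ideals is free abelian. So $F^*=\mathcal O_F^*\times\Lambda$, where $\Lambda$ maps isomorphically onto that group. Choose a character $\eta_f$ of the group of all fractional ideals with $\eta_f((x))=\eta_\infty(x)^{-1}$ for $x\in\Lambda$, and view $\eta=\eta_\infty\eta_f$ as a character of $\A^*$. The multiplier $\chi=\eta|_{F^*}$ is trivial on $\Lambda$. By \eqref{eq:power} it takes algebraic values on the finitely generated group $\mathcal O_F^*$. Hence all its values lie in one number field.

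By the choice of $\eta_\infty$, the representation $\Pi\otimes(\eta\circ\det)$ has the infinitesimal character of $E_\mu^{\sf v}$ for an algebraic $E_\mu$. So it is a quotient of the representation induced from a datum for $(E_\mu,\chi)$. Its $T_\p$-eigenvalue is $\eta_f(\p)t_\p$. By Prop.~\ref{prop:key}(2) and (iii), there is a number field $\F\subset\C$ which contains all $\iota(F)$, and which contains $t_\p$ and $\eta_f(\p)t_\p$ for almost all $\p$. Lem.~\ref{lem:nonvan} then yields a prime $\p$ of degree one, above a prime $p$ unramified in $\F$, such that $y=\eta_f(\p)$ lies in $\F$. Write $\p^h=(x)$ with $h\geq1$ and $x\in\Lambda$. By \eqref{eq:power},
$$y^{hN}=\prod_\iota\iota(x)^{Na_\iota}.$$

Fix an embedding $\iota_0$ and a prime $\mathfrak P$ of $\F$ above $\iota_0(\p)$. Since $F_\p=\Q_p$, no other embedding $\iota$ satisfies $\iota^{-1}(\mathfrak P)=\p$. Hence $\ord_{\mathfrak P}\iota(x)=0$ for $\iota\neq\iota_0$. As $p$ is unramified in $\F$, we have $\ord_{\mathfrak P}\iota_0(x)=h$. Taking valuations gives $a_{\iota_0}=\ord_{\mathfrak P}(y)\in\Z$. As $\iota_0$ was arbitrary, $\Pi$ is algebraic.
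\end{proof}

\end{document}
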